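\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in,centering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\title{Similar copies of any simplex in sets of linear codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A basic existence question about thin sets asks how large the Hausdorff dimension of a compact set $E\subset\R^d$ must be for $E$ to contain a similar copy of a given triangle or simplex. The thresholds available for a general simplex are not explicit and lie above $d-1$. We prove that dimension greater than $(1-c)d$ suffices for all large $d$, where $c$ is polynomial in the thickness of the simplex and in the reciprocal of its number of vertices. This is an analogue for Hausdorff dimension of the Frankl--R\"odl simplex theorem. We also show that $c$ must depend on the shape. The result extends to $k$-degenerate graphs with prescribed edge lengths and up to $e^{cd}$ vertices. It leads to a dichotomy: a given distance graph is either forced by dimension $(1-c)d$ for all large $d$, or avoided by a set of full dimension for every $d$. The proof assembles the graph from pinned stars along a degeneracy ordering, as in work of Borges, Foster, Ou, Palsson and Romero Acosta. The main new ingredient is a pinned star theorem in which the distances are prescribed in advance.
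\end{abstract}

\maketitle

\section{Introduction}

Falconer \cite{Falconer85} conjectured that a compact set $E\subset\R^d$, $d\ge2$, of Hausdorff dimension $\dim E>d/2$ determines a set of distances of positive Lebesgue measure. A proof has recently been announced \cite{OpenAI}, see also \cite{ILLLR}. For larger configurations, Borges, Foster, Ou, Palsson and Romero Acosta \cite{BFOPR} showed that if $\dim E>(d+k)/2$, then the edge length vectors of any $k$-degenerate graph with vertices in $E$ fill a set of positive measure. Such theorems produce many shapes inside $E$, but they do not say that any particular shape occurs.

This paper concerns the problem in which the shape is fixed beforehand. For a finite set $T$ in a Euclidean space, let
\[
s(T,d)=\sup\{\dim E:\ E\subset\R^d\text{ is compact and contains no similar copy of }T\}.
\]
Keleti \cite{Keleti} constructed a subset of the line of full dimension with no three-term progression. Falconer \cite{Falconer92} and Maga \cite{Maga} showed that $s(T,2)=2$ for every triangle $T$. Harangi, Keleti, Kiss, Maga, M\'ath\'e, Mattila and Strenner \cite{HKKMMMS} asked whether this persists in higher dimensions and, if not, what dimension guarantees a similar copy of three given points.

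The first positive result is due to Iosevich and Liu \cite{IL}, for equilateral triangles and $d\ge4$. Iosevich and Magyar \cite{IM} then obtained $s(T,d)<d$ for every nondegenerate $k$-simplex and $d\ge k+1$, with an extension to distance graphs of bounded degree. Their argument needs $\dim E>d-1$ and does not give a computable threshold. They raise the problem of finding explicit exponents, and observe that a different way of proving lower bounds would be required. Explicit thresholds are known for some symmetric configurations, such as even cycles with equal sides \cite{GIP,IMMM,McDonald}. In the lattice, Lott, Magyar and Ponagandla \cite{LMP} recently proved a bound of the form $N^{d-c}$ for subsets of $[N]^d$ avoiding an integral simplex. In the other direction, the angle-avoiding sets of M\'ath\'e \cite{Mathe} give $s(T,d)\ge d/8$ whenever $T$ has at least three points.

For a general triangle, then, the literature places the codimension $d-s(T,d)$ between an unspecified positive number and $7d/8$. We show that its order of growth is linear. Call a $k$-simplex \emph{$\delta$-thick} if each vertex is at distance at least $\delta$ times the diameter from the affine hull of the other vertices.

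\begin{thm}\label{thm:simplex}
There is an absolute constant $c_1>0$ with the following property. Let $k\ge2$, $0<\delta\le1$, $c=c_1\delta^9k^{-19}$ and $d\ge c^{-2}$. Then every compact set $E\subset\R^d$ with $\dim E>(1-c)d$ contains a similar copy of every $\delta$-thick $k$-simplex. More precisely, there is $\lambda>0$ such that $E$ contains a congruent copy of every $\delta$-thick $k$-simplex with diameter in $[\lambda/2,\lambda]$.
\end{thm}

Frankl and R\"odl \cite{FR90} proved that every nondegenerate simplex occurs in sets of exponentially small density in high dimensions. Theorem \ref{thm:simplex} is a counterpart for sets of measure zero. In view of the threshold $(d+2)/2$ for a positive measure of triangles \cite{IPPS}, one might expect a threshold near $d/2$ for each individual triangle. This is false.

\begin{thm}\label{thm:thin}
Let $T_\delta$ be the isosceles triangle with base $1$ and height $\delta\le1/10$. For every $d\ge3$,
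\[
s(T_\delta,d)\ge\Big(1-\frac{3}{\log(1/\delta)}\Big)d-2.
\]
\end{thm}

Theorem \ref{thm:simplex} is a special case of a result on graphs, Theorem \ref{thm:A} below. From \cite{BFOPR} we take the plan of adding vertices along a degeneracy ordering, with each step supplied by a pinned $k$-star and the steps joined by Fubini's theorem. That plan develops an argument of Ou and Taylor \cite{OT}, and degeneracy was used for sets of positive density by Lyall and Magyar \cite{LM}. For $y=(y_1,\dots,y_k)$ it is convenient to record the pinned star by squared distances:
\[
\Sigma_y(F)=\{(|x-y_1|^2,\dots,|x-y_k|^2):x\in F\}\subset\R^k.
\]

The building block in \cite{BFOPR} is the theorem of \cite{IPPS} that this set has positive measure for typical pins. To reach a prescribed shape we need two further ideas. First, we show that $\Sigma_y(F)$ contains a large cube \emph{whose position is known in advance}, for all but an exponentially small proportion of Gaussian pins. Second, we arrange that the pins are essentially Gaussian, although the vertices lie in a null set. To do so we colour the graph and give each colour its own subspace. A vertex has random coordinates outside the subspace of its colour, and these serve as pins for its neighbours. Its coordinates inside that subspace are chosen last, by the star theorem.

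\begin{rem}
We determine the order of $d-s(T,d)$ as $d\to\infty$, but not the best constant. For $T_\delta$ our bounds on it are a multiple of $\delta^9$ from below and $3/\log(1/\delta)$ from above. The exponents have not been optimized, and Theorem \ref{thm:simplex} says nothing for $d<c^{-2}$.
\end{rem}

The paper is arranged as follows. Section \ref{sec:setup} states the results for graphs. Section \ref{sec:slack} illustrates their hypothesis, deduces Theorem \ref{thm:simplex} and proves Theorem \ref{thm:thin}. Section \ref{sec:FR} contains a lemma of Frankl--R\"odl type, which is used in Section \ref{sec:stars} to treat pinned stars. The structural theorems are proved in Section \ref{sec:proofs}.

\section{Setup and main results}\label{sec:setup}

A \emph{distance graph} $(G,\ell)$ is a finite simple graph with a number $\ell_{vv'}>0$ attached to each edge $vv'$. A \emph{$\lambda$-copy} of it in $E$ is a family of distinct points $x_v\in E$ such that $|x_v-x_{v'}|=\lambda\ell_{vv'}$ for every edge. A \emph{similar copy} is a $\lambda$-copy for some $\lambda>0$. We call $G$ \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbours.

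\begin{defn}
Let $0<h\le1$. A distance graph has \emph{slack $h$} if there are points $p_v$, not necessarily distinct, in the closed unit ball of some Euclidean space such that
\[
\ell_{vv'}^2=|p_v-p_{v'}|^2+h^2\qquad\text{for every edge }vv'.
\]
\end{defn}

\begin{atheorem}[Structural theorem for prescribed lengths]\label{thm:A}
There is an absolute constant $c_0>0$ with the following property. Let $k\ge2$, $0<h\le1$, $c=c_0h^9k^{-14}$ and $d\ge c^{-2}$. If $E\subset\R^d$ is compact and $\dim E>(1-c)d$, then there is $\lambda>0$ such that $E$ contains a $\lambda$-copy of every $k$-degenerate distance graph with slack $h$ and at most $e^{cd}$ vertices.
\end{atheorem}

Neither the threshold nor the scale $\lambda$ depends on the individual graph. The next theorem identifies the distance graphs that can be forced by a dimension assumption.

\begin{atheorem}[Dichotomy for distance graphs]\label{thm:B}
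For a distance graph $(G,\ell)$ the following are equivalent.
\begin{enumerate}
\item[(i)] Some Euclidean space contains a $1$-copy of $(G,\ell)$ whose points are affinely independent.
\item[(ii)] There is $c>0$ such that, for all large $d$, every compact $E\subset\R^d$ with $\dim E>(1-c)d$ contains a similar copy of $(G,\ell)$.
\item[(iii)] For some $d$, every compact $E\subset\R^d$ with $\dim E=d$ contains a similar copy of $(G,\ell)$.
\end{enumerate}
\end{atheorem}

Throughout, $\gamma$ is the standard Gaussian measure on the Euclidean space at hand, and $I_\sigma(\nu)=\iint|x-x'|^{-\sigma}\,d\nu(x)\,d\nu(x')$. Constants implied by $O(\cdot)$ are absolute. In $\R^D$ we use the standard estimates
\begin{align}
\gamma\{x:||x|^2-D|>r\}&\le2e^{-r^2/(8D)}\qquad(0\le r\le D),\label{G1}\\
\gamma\{x:|x\cdot z|>r|z|\}&\le2e^{-r^2/2},\label{G2}\\
\gamma\{x:\dist(x,X)>r\}&\le e^{-r^2/4}/\gamma(X),\label{G3}\\
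\gamma(X-\zeta)&\ge\gamma(X)^2e^{-|\zeta|^2}.\label{G4}
\end{align}
For \eqref{G3} see \cite{Maurey}. Inequality \eqref{G4} is Cauchy--Schwarz applied to $\gamma(X)=\int_{X-\zeta}e^{-x\cdot\zeta-|\zeta|^2/2}\,d\gamma(x)$.

\section{The notion of slack and some examples}\label{sec:slack}

\subsection{Simplices}
Subtracting a constant from the squared edge lengths of a simplex is a device from \cite{FR90}. We need it in quantitative form.

\begin{lem}\label{lem:slack}
Suppose that $\{x_0,\dots,x_k\}$ has diameter at most $1$, and that each $x_j$ is at distance at least $\delta$ from the affine hull of the others. Then the complete graph with lengths $|x_i-x_j|$ has slack $h=\delta/\sqrt k$.
\end{lem}

\begin{proof}
Let $H=\{a\in\R^{k+1}:\sum a_i=0\}$. For $a\in H$ and each $j$ we have $|\sum a_ix_i|\ge\delta|a_j|$. Hence $|\sum a_ix_i|^2\ge\delta^2|a|^2/(k+1)$, and the quadratic form $|\sum a_ix_i|^2-h^2|a|^2/2$ is nonnegative on $H$. Write it as $|Sa|^2$ with $S$ linear, and put $p_i=S(e_i-e_0)$. Then $|p_i-p_j|^2=|x_i-x_j|^2-h^2$ for $i\ne j$. Since $p_0=0$, all the $p_i$ lie in the unit ball.
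\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex}, assuming Theorem \ref{thm:A}]
By Lemma \ref{lem:slack}, every $\delta$-thick $k$-simplex with diameter in $[1/2,1]$ has slack $h=\delta/(2\sqrt k)$. The complete graph on $k+1$ vertices is $k$-degenerate. With $c_1=2^{-9}c_0$ we have $c\le c_0h^9k^{-14}$ and $k+1\le e^{1/c}\le e^{cd}$, so Theorem \ref{thm:A} applies.
\end{proof}

\subsection{Large graphs}
A graph with all lengths equal to $1$ has slack $1$, as one sees by taking every $p_v=0$. Thus Theorem \ref{thm:A} gives, with an absolute $c$, all equilateral cycles and all equilateral planar graphs with at most $e^{cd}$ vertices, at one common scale. More generally, draw any $k$-degenerate graph in the unit ball and replace each edge length $r$ by $\sqrt{r^2+h^2}$. The result has slack $h$, however degenerate the drawing was.

\subsection{Thin triangles}
We combine Behrend's sphere argument \cite{Behrend} with a dense lattice. Progression-free digit sets have been used before to build fractals without approximate progressions, see \cite{FSY}.

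\begin{proof}[Proof of Theorem \ref{thm:thin}]
Put $L=1/(10\delta)\ge1$. By the Minkowski--Hlawka theorem \cite{Rogers}, there is a lattice in $\R^d$ with minimal distance $1$ and covolume at most the volume of the unit ball. Some translate of it has at least $L^d$ points in $B(0,L)$. Hence there is a set $D$ of at least $L^{d-2}/2$ of these points lying in a single shell $\{j\le|x|^2<j+1\}$.

If $a,b,a'\in D$ are not all equal, then $|a+a'-2b|\ge1$. Indeed, $a+a'-2b$ is a lattice vector. If it were zero, then $a\neq b$ and $|a|^2+|a'|^2-2|b|^2=2|a-b|^2\ge2$, which is impossible within one shell.

Let $E=\{\sum_{j\ge0}(9L)^{-j}a_j:a_j\in D\}$. The part of such a sum with $j\ge1$ has norm at most $L/(9L-1)\le1/8$. So $E$ is a self-similar set with the strong separation property, and
\[
\dim E=\frac{\log|D|}{\log9L}\ge d-2-\frac{d\log9}{\log9L}\ge d-2-\frac{3d}{\log(1/\delta)}.
\]
Given distinct $x,y,z\in E$, let $j$ be the first index at which their digits are not all equal. Then $|x+z-2y|\ge\frac12(9L)^{-j}$ and $|x-z|\le\frac94L(9L)^{-j}$, so $|x+z-2y|>2\delta|x-z|$. A similar copy of $T_\delta$ with apex $y$ would give equality.
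\end{proof}

\section{A lemma of Frankl--R\"odl type}\label{sec:FR}

We begin with a product form of the forbidden distance theorem on the cube \cite{FW,FR87}. The proof is the usual Delsarte--Hoffman eigenvalue argument.

\begin{lem}\label{lem:cube}
Let $m\ge1000$ be divisible by $20$. If $S\subset(\{\pm1\}^m)^k$ has density greater than $e^{-m/20}$, then there are $\epsilon,\epsilon'\in S$ such that, for every $i\le k$, the vectors $\epsilon_i$ and $\epsilon_i'$ differ in exactly $m/10$ places.
\end{lem}

\begin{proof}
Put $r=m/10$. For $e\in\{\pm1\}^m$, let $K_i(e)$ be the average of $\prod_{j\in J}e_j$ over all $i$-element sets $J$. The eigenvalues of the operator that averages over Hamming spheres of radius $r$ are the values of $K_r$. We claim that $K_r\ge-e^{-m/20}$.

The function $K_r$ depends only on $x=\sum e_j$, and it is even because $r$ is even. We have
\[
K_0=1,\qquad K_1=x/m,\qquad xK_i=(m-i)K_{i+1}+iK_{i-1}.
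\]
Suppose $x\ge3m/5$. Then $K_1\ge K_0/3$. If $i\le r$ and $K_i\ge K_{i-1}/3>0$, then
\[
(m-i)K_{i+1}\ge(3m/5-3i)K_i\ge(m-i)K_i/3.
\]
By induction $K_r>0$. Suppose next that $|x|\le3m/5$. At least $\binom m{m/5}$ vectors have this value of $x$, while the mean of $K_r^2$ is $\binom mr^{-1}$ by Parseval's identity. The entropy bound for binomial coefficients gives
\[
K_r^2\le2^m\binom m{m/5}^{-1}\binom m{m/10}^{-1}\le(m+1)^22^{-0.19m}\le e^{-m/10}.
\]
This proves the claim.

Let $\mathcal T$ be the $k$-th tensor power of the averaging operator. Its eigenvalues are products of numbers in $[-e^{-m/20},1]$, so they lie in the same interval. If $S$ has density $\alpha$, then $\langle\mathcal T1_S,1_S\rangle\ge\alpha^2-e^{-m/20}\alpha>0$.
\end{proof}

For the rest of the paper, $k\ge2$, $m$ is a positive multiple of $20$, and
\[
n=km,\qquad\omega=\frac m{1000k}.
\]
The next lemma transfers Lemma \ref{lem:cube} to two unrelated sets in Gaussian space. Related statements for cubes and spheres appear in \cite{FR87,KL,GL}.

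\begin{lem}\label{lem:gauss}
Let $0<\rho\le1$ and $k\log(5n/\rho)\le M\le\omega^2/(1024n)$. Let $A\subset\R^n$ and $B\subset(\R^n)^k$ be Borel sets with $\gamma(A)\gamma(B)\ge e^{-M}$. Then for every $t\in[2n+\omega/2,2n+2\omega]^k$ there are $u\in A$ and $y\in B$ with
\[
\big||u-y_i|^2-t_i\big|\le\rho\qquad(1\le i\le k).
\]
\end{lem}

\begin{proof}
The hypotheses imply $1\le M\le m/10^9$. By \eqref{G1}, the set of pairs $(u,y)$ with $||u-y_i|^2-2n|>\omega/4$ for some $i$ has measure at most $2ke^{-2M}\le e^{-M}/2$. Pigeonholing among the other pairs, we find $q\in[2n-\omega/4,2n+\omega/4]^k$ and a Borel set $P\subset A\times B$ such that $\gamma(P)\ge e^{-3M}$ and
\begin{equation}\label{eq:P}
\big||u-y_i|^2-q_i\big|\le\rho/2\qquad\text{for all }(u,y)\in P\text{ and all }i.
\end{equation}
Define $r_i>0$ by $\frac25r_i^2m=t_i-q_i$, so that $r_i^2m\le6\omega$.

Split $\R^n$ into $k$ coordinate blocks of size $m$. For $\epsilon\in(\{\pm1\}^m)^k$, regard $\epsilon_i$ as a vector in the $i$-th block, and set
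\[
u(\epsilon)=u+\sum_jr_j\epsilon_j,\qquad y_i(\epsilon)=y_i+r_i\epsilon_i.
\]
This translates $(u,y)$ by a vector of squared length $2m\sum r_i^2\le0.012m$. Apply \eqref{G4} and average over $\epsilon$. We obtain a pair $(u,y)$ for which
\[
S_0=\{\epsilon:(u(\epsilon),y(\epsilon))\in P\}
\]
has density at least $e^{-6M-0.012m}$.

The component $g_i$ of $u(\epsilon)-y_i(\epsilon)$ in the $i$-th block does not depend on $\epsilon$. As $S_0$ is nonempty, \eqref{eq:P} gives $|g_i|^2\le3n$, and so $|2r_ig_i\cdot\epsilon_i|\le\sqrt{72\omega n}\le n$. Pigeonholing again, we find $S\subset S_0$ on which each of the $k$ quantities $2r_ig_i\cdot\epsilon_i$ varies by at most $\rho/2$, and whose density is at least $e^{-7M-0.012m}>e^{-m/20}$.

Take $\epsilon,\epsilon'\in S$ from Lemma \ref{lem:cube}. Then $u(\epsilon)\in A$, $y(\epsilon')\in B$ and
\[
|u(\epsilon)-y_i(\epsilon')|^2=|u(\epsilon)-y_i(\epsilon)|^2+2r_ig_i\cdot(\epsilon_i-\epsilon_i')+\tfrac25r_i^2m.
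\]
The first term is within $\rho/2$ of $q_i$, the second is at most $\rho/2$ in absolute value, and the third equals $t_i-q_i$.
\end{proof}

\section{Special case: pinned stars with prescribed distances}\label{sec:stars}

We now remove the error $\rho$, for sets that have many thin fibres over a base of positive measure. Put $\sigma=2k+4$.

\begin{defn}
Let $U\oplus W$ be an orthogonal sum. A compact set $F\subset U\oplus W$ is \emph{$\Lambda$-rich} if there are a Borel set $A\subset U$ with $\gamma(A)\ge e^{-2\Lambda}$ and a Borel family of probability measures $(\nu_u)_{u\in A}$ such that $I_\sigma(\nu_u)\le e^\Lambda$ and $\nu_u$ is supported in
\[
F^u=\{\xi\in W:u+\xi\in F,\ |\xi|^2\le\Lambda\}.
\]
\end{defn}

\begin{prop}\label{prop:star}
There is an absolute constant $C_0$ such that the following holds. Let $\dim U=n$, $\dim W\le\Lambda$ and
\[
C_0k\log n\le\Lambda\le\frac{\omega^2}{C_0k^2n}.
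\]
If $F\subset U\oplus W$ is $\Lambda$-rich, then
\[
\Sigma_y(F)\supset[2n+\omega,2n+2\omega]^k
\]
for all $y\in(U\oplus W)^k$ outside a set of Gaussian measure at most $e^{-4k\Lambda}$.
\end{prop}

\begin{proof}
Put $L=4k\Lambda$ and $\rho=e^{-2L}$, and write $y=y^U+y^W$. Since $F$ is compact, the pins for which the inclusion holds form a closed set. We may therefore use Fubini's theorem, choosing $y^W$ first and $y^U$ second.

\textbf{Step 1: the stars in the fibres have Lipschitz densities.} This is a Fourier integrability argument in the style of Peres and Schlag \cite{PS}. Let $\pi_{u,y}$ be the image of $\nu_u$ under $\xi\mapsto(|\xi-y_i^W|^2)_{i\le k}$, and let $\widehat\pi_{u,y}(\eta)=\int e^{-i\eta\cdot t}\,d\pi_{u,y}(t)$. Expanding the square and integrating in the Gaussian variable $y^W$ gives
\[
\Ex|\widehat\pi_{u,y}(\eta)|^2\le\iint e^{-2|\eta|^2|\xi-\xi'|^2}\,d\nu_u(\xi)\,d\nu_u(\xi')\le\sigma^{\sigma/2}e^\Lambda|\eta|^{-\sigma}.
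\]
Let $H(u,y)=(2\pi)^{-k}\int_{\R^k}|\eta||\widehat\pi_{u,y}(\eta)|\,d\eta$. We use the trivial bound for $|\eta|\le1$, and the estimate above with Cauchy--Schwarz for $|\eta|>1$. This yields
\[
\Ex H(u,y)\le1+\sigma^{\sigma/4}e^{\Lambda/2}\le e^\Lambda.
\]
Whenever $H(u,y)$ is finite, $\pi_{u,y}$ has a density with Lipschitz constant at most $H(u,y)$.

By Markov's inequality, the $\gamma$-average of $H(u,y)$ over $u\in A$ is at most $4e^{L+\Lambda}$, outside a set of $y^W$ of measure $e^{-L}/4$. Also $\Ex e^{|y_i^W|^2/4}\le e^\Lambda$, so $|y_i^W|^2\le12L$ for all $i$, outside another set of measure $e^{-L}/4$. Fix $y^W$ outside both sets. For $u\in A$ and $\xi\in F^u$ we have $|\xi-y_i^W|^2\le25L\le\omega/2$. Hence
\[
\Sigma_{y^W}(F^u)\subset[0,\omega/2]^k.
\]

\textbf{Step 2: many fibres realize a common small cube.} On at least half of $A$, in measure, we have $H(u,y)\le8e^{L+\Lambda}$. For such $u$ the density of $\pi_{u,y}$ is somewhere at least $n^{-k}\ge e^{-\Lambda}$, so it is positive on an open ball of radius $e^{-L-2\Lambda}/8>4\sqrt k\rho$. This ball lies in the compact set $\Sigma_{y^W}(F^u)$. Consequently
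\begin{equation}\label{eq:smallcube}
\Sigma_{y^W}(F^u)\supset b+[-3\rho,3\rho]^k
\end{equation}
for some $b\in\rho\Z^k\cap[0,\omega/2]^k$. There are at most $(n/\rho)^k\le e^{2kL+\Lambda}$ choices of $b$. So for one of them, the Borel set $A'$ of those $u\in A$ that satisfy \eqref{eq:smallcube} has $\gamma(A')\ge e^{-3kL}$. Note that $b$ and $A'$ do not depend on $y^U$.

\textbf{Step 3: the base moves the small cube to any target.} Take a $\rho$-dense subset $\mathcal N$ of $[2n+\omega/2,2n+2\omega]^k$, in the maximum norm, with at most $e^{2kL+\Lambda}$ elements. For $t\in\mathcal N$, let $B_t$ be the closed set of those $y^U$ for which no $u\in A'$ satisfies $||u-y_i^U|^2-t_i|<2\rho$ for all $i$. If $C_0$ is large, Lemma \ref{lem:gauss} applies with $M=7kL$ and shows that $\gamma(B_t)<e^{-4kL}$. The union of the $B_t$ thus has measure at most $e^{-L}/2$.

Let $y^U$ lie outside this union, and let $\tau\in[2n+\omega,2n+2\omega]^k$. Choose $t\in\mathcal N$ within $\rho$ of $\tau-b$. There is then $u\in A'$ with
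\[
(\tau_i-|u-y_i^U|^2)_{i\le k}\in b+[-3\rho,3\rho]^k.
\]
By \eqref{eq:smallcube} there is $\xi\in F^u$ with $|\xi-y_i^W|^2=\tau_i-|u-y_i^U|^2$ for every $i$. The point $u+\xi\in F$ shows that $\tau\in\Sigma_y(F)$. In total we have discarded pins of measure at most $e^{-L}$.
\end{proof}

\section{Proof of the structural Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

We first fix the parameters. Let $C_1\ge C_0$ be an absolute constant, large compared with the implied constants below. Choose small absolute constants $\alpha,\beta,\kappa,c_0$ in this order, each small enough in terms of $C_1$ and the preceding ones. Set
\[
m=20\lfloor\alpha h^4k^{-5}d\rfloor,\qquad\Lambda=\beta h^8k^{-12}d,\qquad w=\lfloor\kappa h^9k^{-14}d\rfloor,\qquad n_0=d-(k+1)(n+w).
\]
Define $\lambda,\theta,K>0$ by
\[
\lambda^2h^2=2(k+1)n+\tfrac32\omega,\qquad\theta^2=\lambda^2/n_0,\qquad K=20(k+1)d^22^\sigma(d/w)^{w/2}.
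\]
The assumption $d\ge c^{-2}$ gives $cd\ge\sqrt d\ge k^{14}/c_0$, so all the rounded quantities are large. We have
\begin{gather}
n_0\ge d/2,\qquad k^2n\le d,\qquad n_0\theta^4\le\omega/4,\label{P1}\\
C_1k\log d\le\Lambda\le\omega^2/(C_1d),\qquad cd\le\Lambda,\label{P2}\\
w\ge cd+\sigma+1,\qquad16(k+1)w\le\Lambda,\qquad16Ke^{w/2}\le e^\Lambda.\label{P3}
\end{gather}
For \eqref{P1}, note that $n_0\theta^4=O(k^4m^2h^{-4}d^{-1})=O(\alpha\omega)$. For \eqref{P2}, note that $\omega^2/d$ is comparable to $\alpha^2h^8k^{-12}d$ and that $\Lambda\ge(\beta/c_0)k\sqrt d$. For \eqref{P3}, note that $w\log(ed/w)=O(\kappa\log(1/\kappa)h^8k^{-13}d)$. In particular $\theta\le1$, $\Lambda\le n/C_1$, and the numerical hypotheses of Proposition \ref{prop:star} hold.

Next we normalize $E$, following \cite[Lemma 1]{IM}. Let $s=(1-c)d$ and $R=\sqrt d$. By Frostman's lemma, $E$ carries a measure $\mu_0$ for which $\sup_{x,r}\mu_0(B(x,r))r^{-s}$ is positive and finite. Restrict $\mu_0$ to a ball attaining at least half of this supremum, normalize the mass, and apply a similarity. We may then assume that $E$ supports a probability measure $\mu$ with support in $B(0,\sqrt{d-1})$ and
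\begin{equation}\label{eq:frost}
\mu(B(x,r))\le2\big(r/\sqrt{d-1}\big)^s\le4(r/R)^s\qquad\text{for all }x,r.
\end{equation}
For small $\varepsilon>0$, let $F$ be the closed $\varepsilon$-neighbourhood of the support of $\mu$. Mollifying $\mu$ gives a smooth probability density $f$, supported in $F\subset B(0,R)$, whose mass on each ball $B(x,r)$ is again at most $4(r/R)^s$.

The following form of the Marstrand--Mattila slicing theorem \cite[Chapter 10]{Mattila} keeps track of the dependence on $d$.

\begin{prop}\label{prop:fibres}
There is an orthogonal decomposition $\R^d=V_0\oplus V_1\oplus\dots\oplus V_{k+1}$, with $\dim V_0=n_0$ and $V_j=U_j\oplus W_j$, $\dim U_j=n$, $\dim W_j=w$ for $j\ge1$, that has the following property. For each $j\ge1$ there are a Borel set $\Omega_j\subset W_j^\perp$ with $\gamma(\Omega_j)\ge e^{-\Lambda}$ and a Borel family of probability measures $(\nu_b)_{b\in\Omega_j}$, such that $I_\sigma(\nu_b)\le e^\Lambda$ and $\nu_b$ is supported in $\{\xi\in W_j:b+\xi\in F,\ |\xi|^2\le\Lambda\}$.
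\end{prop}

We derive Theorem \ref{thm:A} from this proposition first, and prove the proposition afterwards.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $(G,\ell)$ be $k$-degenerate with $N\le e^{cd}\le e^\Lambda$ vertices, and let the points $p_v$ witness slack $h$. It suffices to find, for every small $\varepsilon$, a $\lambda$-copy in $F$ whose points are at mutual distance at least $1$. Indeed, $\lambda$ depends only on $d,k,h$, so a limit of such copies along a sequence $\varepsilon\to0$ is a $\lambda$-copy in $E$.

Order the vertices so that each has at most $k$ earlier neighbours. Colouring greedily in this order gives a proper colouring $\chi$ with colours $1,\dots,k+1$. Let $Z_j$ be the sum of the spaces $V_i$ with $i\ne0,j$, so that $W_j^\perp=V_0\oplus Z_j\oplus U_j$. For $a\in V_0$ and $z\in Z_j$ define
\begin{align*}
A_j(a,z)&=\{u\in U_j:a+z+u\in\Omega_j\},\\
Y_j(a)&=\{z\in Z_j:\gamma(A_j(a,z))\ge e^{-\Lambda}/2\},\\
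X_j&=\{a\in V_0:\gamma(Y_j(a))\ge e^{-\Lambda}/4\}.
\end{align*}
Two applications of Fubini's theorem give $\gamma(X_j)\ge e^{-\Lambda}/4\ge e^{-2\Lambda}$. The vertex $v$ will be placed at
\[
x_v=a_v+z_v+x_v',\qquad a_v\in V_0,\quad z_v\in Z_{\chi(v)},\quad x_v'\in V_{\chi(v)}.
\]

\textbf{Step 1: the approximate shape.} Consider the unit vectors $q_v=(\theta p_v,\sqrt{1-\theta^2|p_v|^2})$. Their last coordinates lie in $[1-\theta^2,1]$, so by \eqref{P1}
\[
0\le n_0|q_v-q_{v'}|^2-\lambda^2|p_v-p_{v'}|^2\le n_0\theta^4\le\omega/4.
\]
Let $\Gamma$ be a random linear map into $V_0$ with independent standard Gaussian entries. Each $\Gamma q_v$ has law $\gamma$. By \eqref{G3}, the probability that $\dist(\Gamma q_v,X_{\chi(v)})>4\sqrt\Lambda$ is at most $e^{-2\Lambda}$. By \eqref{G1}, for each pair of vertices,
\[
|\Gamma(q_v-q_{v'})|^2=n_0|q_v-q_{v'}|^2+O(\sqrt{\Lambda d})
\]
with probability at least $1-2e^{-10\Lambda}$. As $N\le e^\Lambda$, some $\Gamma$ is good for all vertices and all pairs. Choose $a_v\in X_{\chi(v)}$ within $5\sqrt\Lambda$ of $\Gamma q_v$. Then
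\begin{equation}\label{eq:anchor}
\big||a_v-a_{v'}|^2-\lambda^2|p_v-p_{v'}|^2\big|\le\omega/4+O(\sqrt{\Lambda d}).
\end{equation}

\textbf{Step 2: the pins.} Choose the $z_v$ independently, where $z_v$ has law $\gamma$ conditioned on $Y_{\chi(v)}(a_v)$. For $i\ne0,\chi(v)$, let $z_v^i$ be the component of $z_v$ in $V_i$. Its law has density at most $e^{2\Lambda}$ with respect to $\gamma$. Recall that $\dim V_i=n+w$ and $w\le\Lambda\le n/C_1$. By \eqref{G1}, each of the conditions
\begin{equation}\label{eq:public}
|z_v^i|^2=n+O(\sqrt{\Lambda n}),\qquad|z_v^i-z_{v'}^i|^2=2n+O(\sqrt{\Lambda n})\quad(v\ne v'),
\end{equation}
fails with probability at most $2e^{4\Lambda-10\Lambda}$. We impose them whenever the components involved are defined. This makes at most $N^2(k+1)\le e^{3\Lambda}$ conditions.

Fix $v$ and put $j=\chi(v)$. Let $F_v$ be the compact set of those $x\in V_j$ for which $a_v+z_v+x\in F$ and
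\begin{equation}\label{eq:private}
\big||x|^2-n\big|\le10\sqrt{\Lambda n},\qquad|x\cdot z_{v''}^j|\le6\sqrt\Lambda\,|z_{v''}^j|\ \text{ for all later neighbours }v''\text{ of }v.
\end{equation}
We claim that $F_v$ is always $\Lambda$-rich. Remove from $A_j(a_v,z_v)$ every $u$ such that $||u|^2-n|>9\sqrt{\Lambda n}$, or such that $|u\cdot z_{v''}^j|>5\sqrt\Lambda|z_{v''}^j|$ for some later neighbour $v''$. By \eqref{G1} and \eqref{G2}, this removes measure at most $2e^{-10\Lambda}+2Ne^{-12\Lambda}\le e^{-\Lambda}/4$. What remains has measure at least $e^{-2\Lambda}$. If $u$ remains and $\xi$ is in the support of $\nu_{a_v+z_v+u}$, then $|\xi|^2\le\Lambda$, and so $u+\xi\in F_v$. The claim follows.

The set $F_v$ depends only on $z_v$ and on the $z_{v''}$ for later neighbours $v''$. It is therefore independent of the pins $z_{v'}^j$, where $v'$ runs over the earlier neighbours of $v$. These pins have joint density at most $e^{2k\Lambda}$ with respect to $\gamma$. Apply Proposition \ref{prop:star} conditionally on $F_v$, adding independent Gaussian pins if there are fewer than $k$. With probability at least $1-e^{-2k\Lambda}$ we obtain the following property, which is a closed condition on the $z$'s:
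\begin{equation}\label{eq:starv}
\begin{gathered}
\text{for any numbers }t_{v'}\in[2n+\omega,2n+2\omega]\text{ there is }x\in F_v\text{ such that}\\
|x-z_{v'}^j|^2=t_{v'}\text{ for all earlier neighbours }v'\text{ of }v.
\end{gathered}
\end{equation}
The total probability of failure is at most $2e^{-3\Lambda}+Ne^{-2k\Lambda}<1$. Fix the $z_v$ so that \eqref{eq:public} holds and \eqref{eq:starv} holds for every $v$.

\textbf{Step 3: adding the vertices in order.} Suppose that the points $x_{v'}'\in F_{v'}$ have been chosen for all $v'$ before $v$, and let $j=\chi(v)$. Let $v'$ be an earlier neighbour of $v$, with colour $i\ne j$. The component of $x_{v'}-x_v$ orthogonal to $V_j$ does not involve $x_v'$. Its squared length is
\[
D_{v'}=|a_{v'}-a_v|^2+|x_{v'}'-z_v^i|^2+\sum_{l\ne0,i,j}|z_{v'}^l-z_v^l|^2.
\]
Since $v$ is a later neighbour of $v'$, conditions \eqref{eq:private} and \eqref{eq:public} show that the middle term is $2n+O(\sqrt{\Lambda n})$. The same holds for each of the $k-1$ terms of the sum. Together with \eqref{eq:anchor}, \eqref{P1} and \eqref{P2}, this gives
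\[
\big|D_{v'}-\lambda^2|p_v-p_{v'}|^2-2kn\big|\le\omega/4+O(\sqrt{\Lambda d})\le\omega/2.
\]
On the other hand, $\lambda^2\ell_{vv'}^2=\lambda^2|p_v-p_{v'}|^2+2(k+1)n+\frac32\omega$. Hence
\[
t_{v'}:=\lambda^2\ell_{vv'}^2-D_{v'}\in[2n+\omega,2n+2\omega].
\]
Choose $x_v'\in F_v$ by \eqref{eq:starv} with these targets. Then $x_v\in F$, and for every earlier neighbour $v'$ we have $|x_v-x_{v'}|^2=D_{v'}+t_{v'}=\lambda^2\ell_{vv'}^2$.

Finally, there are $k+1\ge3$ colours, so for any two vertices $v\ne v'$ some colour $l$ is used by neither. By \eqref{eq:public}, $|x_v-x_{v'}|\ge|z_v^l-z_{v'}^l|\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fibres}]
Put $q=d-w+\sigma$. By \eqref{P3} we have $q\le s-1$, so the bound on the mass of balls gives
\[
I_q(f)\le R^{-q}\Big(1+\frac{4q}{s-q}\Big)\le5dR^{-q}.
\]
Let $W$ be a uniformly random $w$-dimensional subspace, with orthogonal projection $P_W$. For $b\in W^\perp$ and $\xi\in W$ write $f_b(\xi)=f(b+\xi)$. With $\varphi(x)=\int f(x')f(x'+x)\,dx'$, integration in polar coordinates yields
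\[
\Ex\int_{W^\perp}I_\sigma(f_b)\,db=\Ex\int_W\varphi(\xi)|\xi|^{-\sigma}\,d\xi=\frac{|S^{w-1}|}{|S^{d-1}|}I_q(f)\le5wR^{-\sigma}\frac{|B_R^w|}{|B_R^d|}.
\]
Here $B_R^j$ is a ball of radius $R$ in $\R^j$. Stirling's formula gives $|B_R^j|\le(2\pi ed/j)^{j/2}$ and $|B_R^d|\ge(2\pi e)^{d/2}/d$. With $Q=(2\pi e)^{(d-w)/2}$, the expectation is therefore at most $5d^2R^{-\sigma}(d/w)^{w/2}/Q$. We also have $\Ex\int|P_Wx|^2f(x)\,dx\le w$.

Apply a random rotation to a fixed decomposition with the required dimensions. By Markov's inequality, some rotation makes both of these integrals at most $4(k+1)$ times the stated bounds, for all of $W=W_1,\dots,W_{k+1}$ at once. Fix one such $W=W_j$.

Let $g$ be the restriction of $f$ to $\{|P_Wx|^2\le\Lambda\}$. By \eqref{P3}, $\int g\ge3/4$. Put
\[
\phi(b)=\int_Wg_b,\qquad\psi(b)=(2R)^\sigma I_\sigma(g_b).
\]
Then $\int\psi\le K/Q$, and $\phi^2\le\psi$ because each fibre has diameter at most $2R$. The function $\phi$ is supported in the ball of radius $R$ in $W^\perp$, whose volume is at most $e^{w/2}Q$. Define
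\[
\Omega_j=\Big\{b:\ \phi(b)\ge\frac1{4e^{w/2}Q},\quad\psi(b)\le\frac{4K}Q\phi(b)\Big\}.
\]
Each of the two conditions fails on a set where $\phi$ has integral at most $1/4$. Thus $\int_{\Omega_j}\phi\ge1/4$, and Cauchy--Schwarz shows that $\Omega_j$ has Lebesgue measure at least $Q/(16K)$. On the ball of radius $R$, the Gaussian density of $W^\perp$ is at least $e^{-w/2}/Q$. By \eqref{P3},
\[
\gamma(\Omega_j)\ge(16Ke^{w/2})^{-1}\ge e^{-\Lambda}.
\]
For $b\in\Omega_j$, the probability measure $\nu_b=g_b\,d\xi/\phi(b)$ has the required support, and
\[
I_\sigma(\nu_b)\le\frac{\psi(b)}{\phi(b)^2}\le\frac{4K}{Q\phi(b)}\le16Ke^{w/2}\le e^\Lambda.\qedhere
\]
\end{proof}

For the dichotomy we use the following case of a theorem of Yavicoli \cite[Theorem A]{Yavicoli}, see also \cite[Theorem 6.1]{Mathe}. If $N\ge2$ and $\Psi:(\R^d)^N\to\R$ is a nonzero linear function, then there is a compact set $E\subset\R^d$ with $\dim E=d$ such that $\Psi(x_1,\dots,x_N)\ne0$ for all distinct $x_1,\dots,x_N\in E$.

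\begin{proof}[Proof of Theorem \ref{thm:B}]
If (i) holds, the points of the copy are among the vertices of a nondegenerate simplex of dimension at least $2$. So (ii) follows from Theorem \ref{thm:simplex}. Clearly (ii) implies (iii).

Assume (iii), and let $H$ be the space of real vectors $(a_v)$ with $\sum a_v=0$. Consider the convex set $\mathcal K$ of positive semidefinite quadratic forms $Q$ on $H$ such that $Q(e_v-e_{v'})=\ell_{vv'}^2$ for every edge. Each $\lambda$-copy $(x_v)$ gives an element $a\mapsto\lambda^{-2}|\sum a_vx_v|^2$ of $\mathcal K$. In particular $\mathcal K$ is nonempty, by (iii).

Let $Q_0\in\mathcal K$ have maximal rank. For any $Q\in\mathcal K$, the form $(Q+Q_0)/2\in\mathcal K$ has kernel $\ker Q\cap\ker Q_0$, so maximality gives $\ker Q_0\subset\ker Q$. Suppose that $\ker Q_0$ contains some $a\ne0$. Then every similar copy of $(G,\ell)$ satisfies $\sum a_vx_v=0$. Yavicoli's theorem, applied to the first coordinate of $\sum a_vx_v$, contradicts (iii).

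Hence $Q_0$ is positive definite, and $Q_0(a)=|Sa|^2$ for an injective linear map $S$. For a fixed vertex $v_0$, the points $S(e_v-e_{v_0})$ form an affinely independent $1$-copy of $(G,\ell)$.
\end{proof}

\end{document}
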